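\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\ms}[1]{\mathscr{#1}}
\newcommand{\F}{\mathbf F}
\newcommand{\A}{\mathbf A}
\newcommand{\m}{\boldsymbol{\mu}}
\newcommand{\kb}{\overline{k}}
\newcommand{\Xb}{\overline{X}}
\renewcommand{\O}{\ms O}
\renewcommand{\H}{\operatorname{H}}
\newcommand{\shom}{\ms H\!om}
\newcommand{\send}{\ms E\!nd}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\ord}{ord}

\newtheorem{lem}{Lemma}[subsection]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem*{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
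\newtheorem{situation}[lem]{Situation}

\begin{document}

\title{Twisted bundles of large rank and the period-index problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Lieblich's theorem on Brauer classes of period prime to the characteristic over the function field of a surface over a finite field: the index divides the cube of the period, and equals the period for unramified classes. Letting the rank of a twisted bundle grow allows us to (1) remove its obstructions by passing to a general quotient, and (2) deform it into its Galois conjugate by a computation in $K_0$. No stability condition or irreducibility theorem for moduli spaces is used. The cases of the theorems of de Jong and Saltman that the argument needs are proved along the way.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A class $\alpha$ in the Brauer group of a field $K$ can be measured by its order, the \emph{period} $\per(\alpha)$, or by the degree of the division algebra representing it, the \emph{index} $\ind(\alpha)$. The period-index problem asks which power of the first is divisible by the second. Our purpose is to give a simple proof of the main theorem of \cite{L08}.

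\begin{theorem}[Lieblich]
Let $K$ be a finitely generated extension of $\F_p$ of transcendence degree $2$, and let $\alpha\in\Br(K)$ have period prime to $p$. Then $\ind(\alpha)\mid\per(\alpha)^3$, and $\ind(\alpha)=\per(\alpha)$ when $\alpha$ is unramified.
\end{theorem}

The difficulty lies in the unramified case. For a class of period $n$ on a smooth projective surface, Lieblich applies the Lang--Weil estimates to a moduli space of stable twisted sheaves of rank $n$. That this space is non-empty is de Jong's theorem \cite{dJ}, which he deduces from \cite{GHS,dJS}. That it is geometrically irreducible for large $c_2$ rests on two extensions of O'Grady's theorem \cite{OG}, namely \cite{L07} for geometrically non-trivial classes of prime period and \cite{Langer} for geometrically trivial ones. In \cite{L15} Lieblich lowered the exponent $3$ to $2$, an improvement that we do not reprove. There irreducibility gives way to an argument, still modeled on O'Grady's, that Galois orbits of components of the stack of twisted sheaves eventually become singletons.

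Our starting point is that rank $n$ is more than one needs. Fix any twisted bundle $V$, of rank $N$ divisible by $pn$. The index divides the rank of every twisted bundle, so it suffices to find one whose rank is \emph{congruent to $n$ modulo $N$}. This makes two operations available.
\begin{enumerate}
\item We may divide by a general subbundle $V(-m)$. For large $m$ the quotient is unobstructed, by Serre duality and linear algebra (\ref{P:quotient}).
\item We may add a direct summand of rank divisible by $N$. Deformation equivalence then becomes a question about $K_0$, which d\'evissage answers (\ref{P:link}).
\end{enumerate}
Together they join a bundle to its Galois conjugate inside a smooth parameter scheme, and a Galois-stable connected component of a smooth scheme is geometrically irreducible. Only locally free sheaves are ever deformed, and all unramified classes are treated at once.

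Several ideas are borrowed. The use of twisted sheaves, and of the Lang--Weil estimates on a Galois-stable component, is Lieblich's. The idea of modifying an object to remove its obstructions is de Jong's; he modifies along curves \cite{dJ}, and \cite{AAIKL} modifies at points. The degeneration in section \ref{S:closure} is also de Jong's, and starts from Artin's splitting of an Azumaya algebra by a characteristic polynomial (see \cite{VdB}). For $1$-cycles, Koll\'ar and Tian \cite{KT} obtain Galois descent by a plan parallel to ours: they add a common curve to get a deformation equivalence, and then move to smooth points of a Hilbert scheme. The reduction to unramified classes is Saltman's \cite{Saltman}, shortened here by using the finiteness of the residue fields. What appears to be new is operation (1), and the use of (1) and (2) in place of the asymptotic theory of moduli.

Section \ref{S:background} lists the standard facts that we use. Section \ref{S:bundles} establishes the two operations and constructs the parameter scheme. Section \ref{S:results} proves the theorem.

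\section{Background}\label{S:background}

\subsection{Algebra}\label{S:algebra}

The period divides the index, and the two have the same prime factors. A class $\alpha\in\Br(K)$ is split by some extension of degree $\ind(\alpha)$, and every finite extension $L/K$ satisfies
\begin{equation}\label{E:degree}
\ind(\alpha)\mid[L:K]\ind(\alpha_L).
\end{equation}
Over an algebraically closed field, the function field of a curve has trivial Brauer group (Tsen). All of this is in \cite{GS}. The function field of a surface over an algebraically closed field is $C_2$: every form of degree $d$ in more than $d^2$ variables has a non-trivial zero \cite{Lang}.

A field $K$ as in the theorem is the function field of a smooth projective geometrically connected surface $X$ over a finite field $k$ \cite{Lipman}. A class of period prime to $p$ has a residue $\partial_\nu\alpha$ at each discrete valuation $\nu$ of $K$, and is \emph{unramified} if these all vanish. By purity \cite{CTS}, $\alpha$ lies in the subgroup $\Br(X)$ of $\Br(K)$ if and only if its residues along all curves of $X$ vanish, and this is equivalent to being unramified. Likewise, $\alpha$ lies in $\Br(\O_{X,z})$ if and only if its residues along all curves through $z$ vanish.

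Suppose that $k$ contains a primitive $\ell$th root of unity and $\ell\alpha=0$. Then $\partial_\nu\alpha$ lies in $\kappa(\nu)^\times/\kappa(\nu)^{\times\ell}$. The degree $\ell$ symbols satisfy $(x,x)=(-1,x)$, and $\partial_\nu(u,x)=\overline u^{\,\nu(x)}$ if $\nu(u)=0$. We also have the reciprocity law \cite[\S1]{Kato}: if the curves $C$ through a closed point $z$ along which $\alpha$ ramifies are smooth at $z$, then
\begin{equation}\label{E:reciprocity}
\textstyle\sum_C\ord_z(\partial_C\alpha)\equiv0\pmod\ell.
\end{equation}

\subsection{Geometry}

The following notation is in force through section \ref{S:finite}.

\begin{situation}\label{Sit}
$X$ is a smooth projective geometrically connected surface over a finite field $k$ of characteristic $p$, with function field $K$ and very ample sheaf $\O(1)$, and $\Xb=X\otimes\kb$. The class $\alpha\in\Br(X)$ has order $n$ prime to $p$, and $\ms X\to X$ is a $\m_n$-gerbe whose class lifts $\alpha$.
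\end{situation}

We recall the basic formalism; see \cite[V.4]{Giraud} and \cite[\S3.1]{L08}. A \emph{twisted sheaf} on a Noetherian $X$-scheme $Y$ is a coherent sheaf on $\ms X\times_XY$ on which $\m_n$ acts with weight $1$. It is a \emph{twisted bundle} if it is locally free of constant rank. Pullbacks are omitted from the notation. \'Etale locally there is a twisted line bundle, which identifies twisted sheaves with ordinary ones. Weights add under tensor product, and sheaves of weight $0$ modulo $n$ are sheaves on $Y$. This applies to $\shom(E,F)$, to the sheaf $\send_0(F)$ of traceless endomorphisms of a twisted bundle, and to $\det F$ when $n\mid\rk F$.

An Azumaya algebra $\ms A$ representing $\alpha$ has the form $\send(V)$ for a twisted bundle $V$ on $X$. Replacing $V$ by a sum of copies of itself, \emph{we fix $V$ of rank $N$ divisible by $pn$}. The functor $\shom(V,-)$ is the Morita equivalence from twisted sheaves on $Y$ to coherent right $\ms A_Y$-modules. Thus twisted sheaves can be spread out, extended from a generic point, and algebraized \cite[5.1.4]{EGA} like any coherent modules. On a smooth quasi-projective variety they have finite resolutions by twisted bundles. By Wedderburn's theorem, every twisted sheaf over a field $\Omega$ is a sum of copies of a single simple one, whose rank is $\ind(\alpha_\Omega)$. In particular, $\ind(\alpha_\Omega)$ divides $N$.

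\begin{defn}\label{D:admissible}
A twisted bundle $F$ is \emph{admissible} if $\rk F\equiv n\pmod N$. It is \emph{unobstructed} if it is admissible and $\H^2(\send_0F)=0$.
\end{defn}

An admissible rank is divisible by $n$ and prime to $p$, and its greatest common divisor with $N$ is $n$.

\begin{lem}\label{L:lift}
Let $B'\to B$ be a surjection of finite local $\kb$-algebras with kernel of length $1$, and let $Y$ be an $X$-scheme which is flat and projective over $B'$. Let $F$ be a twisted bundle on $Y\otimes_{B'}B$ whose restriction $F_0$ to the closed fiber is unobstructed. Then every lifting of $\det F$ to $Y$ is the determinant of a lifting of $F$.
\end{lem}

\begin{proof}
Since the special linear group is smooth, liftings with the given determinant exist \'etale locally, and any two are locally isomorphic. Their sheaf of automorphisms is $\send_0F_0$. The obstruction to a global lifting therefore lies in $\H^2(\send_0F_0)=0$.
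\end{proof}

\section{Twisted bundles and their deformations}\label{S:bundles}

A \emph{family} $(G_t)_{t\in T}$ on an $\Xb$-scheme $Y$ is a twisted bundle on $Y\times T$, where $T$ is of finite type over $\kb$. Its \emph{members} are the fibers $G_t$ at closed points.

\subsection{Removing obstructions}

\begin{prop}\label{P:quotient}
Let $Y$ be a reduced Gorenstein scheme, finite and flat over $\Xb$, and let $(G_t)$ be a family of admissible bundles on $Y$ of rank at least $N+2$. For all sufficiently large $m$ and every member $G=G_t$, a general map $s:V(-m)\to G$ is injective at every point of $Y$ and has unobstructed cokernel.
\end{prop}

\begin{proof}
Let $\omega$ be the dualizing line bundle of $Y$, and let $h\geq1$ bound the dimensions of the spaces $\Hom(G_t,G_t\otimes\omega)$. Put $\ms H=\shom(V(-m),G)$. By Serre's theorems for $Y\times T\to T$, the bundle $\ms H$ is globally generated and has no higher cohomology once $m$ exceeds a bound independent of $t$. Some fixed power of $\O_Y(1)$ separates any $h$ points. After raising the bound accordingly, sections of $\ms H$ can be given arbitrary values at any $h$ points.

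The non-injective maps have codimension $\rk G-N+1\geq3$ in each fiber of $\ms H$. Since $\dim Y=2$, a general $s$ avoids them, and its cokernel $F$ is an admissible bundle.

Call a map $G\to G\otimes\omega$ \emph{scalar} if it comes from $\H^0(\omega)$. We claim that, for general $s$, only scalars preserve $\im s$. As $Y$ is reduced, a non-scalar $\psi$ is non-scalar at every point $y$ of a non-empty open set. At such a point it fails to preserve some $N$-dimensional subspace of the fiber $G(y)$. Imposing such conditions one at a time lowers the dimension at each step. We thus find at most $h$ distinct points $y_i$, and $N$-dimensional subspaces $\Lambda_i\subset G(y_i)$, such that only scalars preserve all the $\Lambda_i$. Some $s$ has $\im s(y_i)=\Lambda_i$ for all $i$, and for this $s$ the map
\[
\Hom(G,G\otimes\omega)/\H^0(\omega)\longrightarrow\bigoplus_i\Hom\bigl(\im s(y_i),\coker s(y_i)\bigr)\otimes\omega(y_i)
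\]
is injective. Among maps $s$ injective at the $y_i$ this is an open condition, which proves the claim.

By Serre duality, $\Ext^1(G,V(-m)\otimes\omega)=\H^1(\ms H)^\vee=0$. Hence every map $F\to F\otimes\omega$ lifts to a map $G\to G\otimes\omega$. The lift preserves $\im s$, so it is scalar. Since $p\nmid\rk F$, we have $\send F=\O\oplus\send_0F$ with $\send_0F$ self-dual. It follows that
\[
\H^2(\send_0F)^\vee=\H^0(\send_0F\otimes\omega)=0.\qedhere
\]
\end{proof}

\subsection{Deformation equivalence after adding a summand}

\begin{defn}
Two twisted bundles on $\Xb$ are \emph{linked} if they are the ends of a finite chain in which any two consecutive bundles are members of one family with connected base.
\end{defn}

\begin{prop}\label{P:link}
Let $E$ and $E'$ be twisted bundles on $\Xb$ of rank $n$ and trivial determinant, with $\chi(\shom(V,E))=\chi(\shom(V,E'))$. Then $E\oplus W$ is linked to $E'\oplus W$ for some twisted bundle $W$.
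\end{prop}

\begin{proof}
Linking classes form a monoid under direct sum. We must show that $E$ and $E'$ have the same image in its group completion $\Gamma$. Scaling an extension class links any extension of bundles to the split one, so $\Gamma$ is a quotient of the Grothendieck group $K_0$ of twisted bundles on $\Xb$. By taking finite resolutions, we identify $K_0$ with the Grothendieck group of all twisted sheaves. Write $S_x$ for the simple twisted sheaf at a closed point $x\in\Xb$.

\emph{The class $[E]-[E']\in K_0$ is a combination of the $[S_x]$.} Trivialize both determinants, and let $\eta$ be the generic point of $\Xb$. The bundles $E_\eta$ and $E'_\eta$ have the same rank, so they are isomorphic. The determinant on the endomorphism algebra $\mathrm M_j(\Delta)$ of $E_\eta$, with $\Delta$ a division algebra of degree $d$, is the reduced norm. It takes every value $c\in\kappa(\eta)^\times$. Indeed, the equation $\Nrd_\Delta(a)=cb^d$ in $d^2+1$ variables has a non-trivial solution by the $C_2$ property, and $b\neq0$ because $\Delta$ is a division algebra. We may therefore identify $E_\eta$ with $E'_\eta$ by an isomorphism of determinant $1$.

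Let $E''=E\cap E'$, and let $\xi$ be the generic point of a curve. The order of vanishing of $\det E''\to\det E$ at $\xi$ is the length of the twisted module $(E/E'')_\xi$ times the rank of the unique simple twisted sheaf over $\kappa(\xi)$. The same holds for $E'$, and $\det E=\det E'$. Thus $E/E''$ and $E'/E''$ have the same composition factors at every such $\xi$. By d\'evissage, their classes differ by classes of sheaves of finite length:
\[
[E]-[E']=[E/E'']-[E'/E'']=\textstyle\sum_xc_x[S_x].
\]
Applying $\chi(\shom(V,-))$ gives $N\sum c_x=0$.

\emph{The image of $[S_x]$ in $\Gamma$ is independent of $x$.} Let $T\to\Xb$ be \'etale, with $T$ connected, affine, and carrying a twisted line bundle. Pushing this bundle forward along the graph $T\to\Xb\times T$ gives a $T$-flat twisted sheaf whose fibers are the $S_x$, for $x$ in the image of $T$. A finite resolution by twisted bundles on $\Xb\times T$ restricts to a resolution of each fiber, and each of its terms is a family over $T$. Hence the image of $[S_x]$ in $\Gamma$ is constant on the image of $T$. These images are open and cover the connected scheme $\Xb$.

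Since $\sum c_x=0$, we conclude that $[E]-[E']$ vanishes in $\Gamma$.
\end{proof}

\subsection{A parameter scheme}

Let $P$ be a twisted bundle on $X$ and let $r\equiv n\pmod N$. Scalars act trivially on the Grassmannian of rank $r$ quotients of $P$, so it descends to a projective $X$-scheme, a generalized Brauer--Severi scheme of $\send P$. Its sections are represented by a $k$-scheme locally of finite type \cite[no.~221, \S4.c]{FGA}, which parametrizes the twisted quotient bundles $P\to F$ of rank $r$. Let $R(P,r)$ be the open subscheme on which
\[
\H^2(\send_0F)=0\quad\text{and}\quad\H^1(\shom(P,F))=0.
\]

\begin{lem}\label{L:components}
The connected components of $R=R(P,r)\otimes\kb$ are irreducible.
\end{lem}

\begin{proof}
The morphism $\det:R\to\Pic_{\Xb/\kb}$ satisfies the infinitesimal criterion for smoothness. Indeed, given a lifting of $\det F$ over a small extension, the bundle $F$ lifts by \ref{L:lift}. The map $P\to F$ then lifts by the vanishing of $\H^1$, and the lift is surjective by Nakayama's lemma. The reduction of $\Pic_{\Xb/\kb}$ is a reduced group scheme over $\kb$, hence smooth. Its preimage in $R$ is thus a smooth scheme with the same underlying space as $R$.
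\end{proof}

\section{Period-index results}\label{S:results}

\subsection{Period and index over the algebraic closure}\label{S:closure}

With \ref{P:quotient} in hand, de Jong's degeneration takes only a few paragraphs.

\begin{prop}[de Jong]\label{P:exist}
There is a twisted bundle on $\Xb$ of rank $n$ and trivial determinant.
\end{prop}

\begin{proof}
\emph{A cover with a twisted line bundle.} Choose a very ample line bundle $\ms L$ on $\Xb$ such that $\ms A\otimes\ms L$ is globally generated, and a general map $\theta:V\to V\otimes\ms L$. Matrices with an eigenspace of dimension at least $2$ have codimension $3$. So $\theta$ has a cyclic vector at every point, and it has distinct eigenvalues at some point. Its characteristic polynomial $f_0(\lambda)$ cuts out a hypersurface $Y_0$ in the total space of $\ms L$, where $\lambda$ is the tautological section. This hypersurface is Gorenstein. It is finite, flat and generically \'etale over $\Xb$, hence reduced. Letting $\lambda$ act by $\theta$ turns $V$ into a twisted sheaf $M$ on $Y_0$, and the cyclic vectors show that $M$ is a line bundle.

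Put $e=2N+n$. Since $n\mid e$, the bundle $G=M^{\oplus(e-1)}\oplus M^{\otimes(1-e)}$ is twisted. It is admissible and has trivial determinant. By \ref{P:quotient}, it has an unobstructed quotient $F=G/V(-m)$. The determinant of $F$ is $\det(V(-m))^{-1}$, which comes from $\Xb$.

\emph{Deformation.} Choose $0\neq a\in\H^0(\ms L^{\otimes(N-1)})$. The equation
\[
(1-t)f_0(\lambda)+t(\lambda^N+a\lambda)=0
\]
is monic in $\lambda$, so it defines a scheme $\ms Y$ finite and flat over $\Xb\times\A^1$. The fiber at $t=0$ is $Y_0$. The fiber at $t=1$ contains the zero section, a copy of $\Xb$, as a component of multiplicity one.

The line bundle $\det F$ extends to $\ms Y$. By \ref{L:lift} and Grothendieck's existence theorem, $F$ extends to a twisted bundle on $\ms Y\otimes_{\kb[t]}\kb[[t]]$. Its generic fiber is defined over a finitely generated $\kb(t)$-subalgebra of $\kb((t))$. Reducing modulo a maximal ideal gives an admissible bundle on $\ms Y\otimes_{\kb[t]}\Omega$ for a finite extension $\Omega$ of $\kb(t)$.

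\emph{Specialization.} Let $B$ be a discrete valuation ring of $\Omega$ over $t=1$; its residue field is $\kb$. Consider the local ring of $\ms Y\otimes_{\kb[t]}B$ at the generic point of the zero section in the closed fiber. It is flat over $B$, and its quotient by a uniformizer of $B$ is the field $\kb(X)$. It is therefore a discrete valuation ring with residue field $\kb(X)$. We have an admissible bundle over its fraction field. A torsion free extension to the ring is locally free, and restricts to an admissible bundle over $\kb(X)$. Hence $\ind(\alpha_{\kb(X)})$ divides $n$.

It follows that there is a twisted sheaf on $\Xb$ of generic rank $n$. Its double dual $E$ is locally free, as $\Xb$ is a smooth surface. After tensoring with a power of $\O(1)$, we may assume that $\det E=\O(C)$ for a smooth connected curve $C$. By Tsen's theorem, $E|_C$ has a rank one quotient at the generic point of $C$. The image $Q$ of $E|_C$ in this quotient is a twisted line bundle on $C$. The kernel of $E\to Q$ is locally free of rank $n$, with determinant $(\det E)(-C)=\O$.
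\end{proof}

\subsection{Period and index over the finite field}\label{S:finite}

\begin{thm}\label{T:unramified}
In Situation \ref{Sit}, $\ind(\alpha_K)=n$.
\end{thm}

\begin{proof}
Let $\sigma$ be the Frobenius generator of $\operatorname{Gal}(\kb/k)$, and let $E$ be given by \ref{P:exist}. Since $V$ is defined over $k$, the bundles $E$ and $\sigma^*E$ satisfy the hypotheses of \ref{P:link}. So $E\oplus W$ is linked to $\sigma^*E\oplus W$ for some $W\neq0$, and this remains true when summands are added to $W$. Now $W$ is defined over a finite extension of $k$, and over $\kb$ it is a summand of its pushforward to $X$. Replace $W$ by $2N$ copies of that pushforward. Then $G=E\oplus W$ is admissible of rank at least $N+2$, and
\[
G\text{ is linked to }\sigma^*G.
\]

We use the following remark twice. Let $(G_t)$ be a family with connected base $T$, and let $U$ be a twisted bundle such that no $\shom(U,G_t)$ has higher cohomology. Then the pairs $(t,\,s:U\to G_t)$ form a vector bundle over $T$. An open subset which meets every fiber is connected, because it maps openly onto $T$ with irreducible fibers.

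First take $U=V(-m)$, with one large $m$ for all the families in a chain linking $G$ to $\sigma^*G$. Consider the pairs $(t,s)$ for which $s$ is everywhere injective with unobstructed cokernel. They form an open subset, which meets every fiber by \ref{P:quotient} and carries the family of cokernels. Where two families of the chain share a member, the new families share its quotients. Thus every unobstructed quotient bundle $G/V(-m)$ is linked to every unobstructed quotient bundle $\sigma^*G/V(-m)$ by these new families. If $F$ is a quotient of the first kind, then $\sigma^*F$ is one of the second. Hence
\[
F\text{ is linked to }\sigma^*F\text{ by families of unobstructed bundles.}
\]

Next take $U=P=V(-a)^{\oplus b}$. For $a$ and then $b$ large, every member $F_t$ of this last chain of families is a quotient of $P$, and $\shom(P,F_t)$ has no higher cohomology. Put $r=\rk F$. For each family the open subset of surjections is connected and maps to $R(P,r)\otimes\kb$, and the images for consecutive families meet. So any surjection $q:P\to F$ lies in the same connected component $Z$ as $\sigma^*q:P\to\sigma^*F$.

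The component $Z$ is therefore Galois-stable, and it is irreducible by \ref{L:components}. It descends to a geometrically irreducible open subscheme of $R(P,r)$. By the Lang--Weil estimates \cite{LW}, applied to a non-empty affine open subset, this scheme has a point over the degree $d$ extension of $k$ for every sufficiently large $d$. Such a point gives a twisted bundle of rank $r$ over a degree $d$ extension of $K$, so $\ind(\alpha_K)\mid rd$ by \eqref{E:degree}. Two consecutive values of $d$ give $\ind(\alpha_K)\mid r$. Thus $\ind(\alpha_K)$ divides $\gcd(r,N)=n=\per(\alpha_K)$, and equality follows.
\end{proof}

\subsection{Ramified classes}

We now drop Situation \ref{Sit}, and let $K$ be any field as in the main theorem.

\begin{lem}[Saltman]\label{L:split}
Let $\ell\neq p$ be a prime such that $K$ contains a primitive $\ell$th root of unity. Every $\alpha\in\Br(K)[\ell]$ becomes unramified over an extension of degree dividing $\ell^2$.
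\end{lem}

\begin{proof}
After blowing up points of a smooth projective model $X$, we may assume that the ramification divisor $D$ of $\alpha$ has strict normal crossings. A Cartier divisor on a semilocal ring is principal, so some $f\in K^\times$ is a local equation for $D$ at all its nodes and generic points. Let $\Sigma$ be the finite set consisting of the nodes and of the points of $D$ at which $f$ is not a local equation. Choose $g\in K^\times$ which is a unit at each $z\in\Sigma$, and whose value there generates the cyclic group $\kappa(z)^\times$. We show that $\alpha$ is unramified over $L=K(f^{1/\ell},g^{1/\ell})$.

Let $\nu$ be a discrete valuation of $L$, with center $z\in X$. If $z\notin D$, then $\alpha\in\Br(\O_{X,z})$ and there is nothing to prove. Otherwise, write $\equiv$ for congruence modulo the image of $\Br(\O_{X,z})$, which does not affect $\partial_\nu$.

Suppose that $D$ is smooth at $z$, and let $x$ be any local equation. The residue of $\alpha$ along $D$ is represented by a unit $u$ of $\O_{X,z}$; this is clear if $z$ is a generic point of $D$, and follows from \eqref{E:reciprocity} if $z$ is closed. By purity, $\alpha\equiv(u,x)$. If $z\notin\Sigma$ we may take $x=f$, and then $\alpha_L\equiv0$.

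Suppose that $z$ is a node, and choose equations $x,y$ of the branches with $xy=f$. The residue along $x=0$ is represented by $uy^j$ for some unit $u$. Near $z$, the class $\alpha-(uy^j,x)$ ramifies at most along $y=0$. By the previous case, $\alpha\equiv(uy^j,x)+(v,y)$ for some unit $v$. As $xy$ is an $\ell$th power in $L$, this gives $\alpha_L\equiv((-1)^ju/v,\,x)$.

Thus for every $z\in\Sigma$ we have $\alpha_L\equiv(w,x)$ with $w$ a unit at $z$, and $\partial_\nu\alpha_L$ is a power of $w(z)\in\kappa(z)^\times$. The generator $g(z)$ of this group is an $\ell$th power in $\kappa(\nu)$, so the residue is trivial.
\end{proof}

\begin{proof}[Proof of the main theorem]
The unramified case is \ref{T:unramified}, applied to a smooth projective model of $K$.

Suppose that $\alpha$ has prime period $\ell\neq p$. Adjoining the $\ell$th roots of unity is an extension of degree $d$ prime to $\ell$. By \ref{L:split}, the unramified case, and \eqref{E:degree}, the index of $\alpha$ divides $d\cdot\ell^2\cdot\ell$. Being a power of $\ell$, it divides $\ell^3$.

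In general we use induction on the period $n$, for all fields $K$ at once. Let $\ell$ be a prime factor of $n$. The class $(n/\ell)\alpha$ has period $\ell$, so it is split by an extension $L/K$ of degree dividing $\ell^3$. The period of $\alpha_L$ then divides $n/\ell$, and \eqref{E:degree} gives $\ind(\alpha)\mid\ell^3(n/\ell)^3=n^3$.
\end{proof}

\end{document}
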